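\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kq}{\mathrm{kq}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\ksp}{\mathrm{ksp}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\Hb}{\overline{\mathrm{H}}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\hy}{\mathrm{hy}}
\newcommand{\Be}{\mathrm{Be}}
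\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the splitting of the cooperations for hermitian K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kq$ be the very effective hermitian K-theory spectrum. We prove the motivic analogue of Mahowald's splitting of $\mathrm{bo}\otimes\mathrm{bo}$. Over $\operatorname{Spec}\Z$, and hence over every scheme, $\kq\otimes\kq$ is $2$-locally a sum of Adams covers of tensor powers of $\ksp$ and of mod-$2$ Eilenberg--Mac Lane spectra. Over $\R$ we give a closed formula for the Adams $\mathrm E_2$-page in positive filtration, including its $v_1$-torsion, and show that the whole spectral sequence collapses. We also construct $2$-complete $\R$-motivic integral Brown--Gitler spectra, and deduce the conjectured splitting of $\ko_{C_2}\otimes\ko_{C_2}$.
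\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Computations with the bo-based Adams spectral sequence rest on the $2$-primary splitting
\[\mathrm{bo}\otimes\mathrm{bo}\simeq\bigoplus_{k\ge0}\Sigma^{4k}\mathrm{bo}\otimes\HZ_k^{cl}\]
of Mahowald and Milgram \cite{Mah81,Mil75}, in which $\HZ^{cl}_k$ is an integral Brown--Gitler spectrum. Apart from copies of $\HH\F$, each summand is an Adams cover of bo or bsp.

The motivic counterpart of bo is the very effective cover $\kq$ of hermitian K-theory \cite{ARO20}. Culver--Quigley \cite{CQ21} split its homology into integral Brown--Gitler comodules $B_0(k)$ and used this to study the $\kq$-resolution over $\mathbb C$. Morris \cite[Theorem A]{Mor25a} described the motivic Adams spectral sequence for $\kq\otimes\kq$ over $\R$ and showed that it collapses, working modulo $v_1$-torsion. He later treated finite fields of odd characteristic, again modulo $v_1$-torsion \cite{Mor25b}. These papers decompose an $\mathrm E_2$-page and not the spectrum itself.

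Splittings of spectra are known for the complex theories. Li--Petersen--Tatum split $\mathrm{ku}_\R\otimes\mathrm{ku}_\R$ \cite{LPT25}, and Morris--Petersen--Tatum split the $p$-complete cooperations of $\mathrm{BPGL}\langle1\rangle$ over $\mathbb C$, $\R$ and finite fields of characteristic different from $p$ \cite{MPT25}. The absence of motivic Brown--Gitler spectra is named as an obstacle in both \cite{Mor25a} and \cite{MPT25}, and the splitting of $\ko_{C_2}\otimes\ko_{C_2}$ is recorded as a conjecture in \cite[Section 1.3]{Mor25a}. To our knowledge, Mahowald's splitting has not previously been proved for $\kq$ over any base.

\subsection{Main results}
Let $\ksp$ be the cofiber of the $\kq$-module map $\Sigma^{2,1}\kq\to\kgl$ given by the Bott class. Over a field of characteristic not two, this is very effective symplectic K-theory (Remark \ref{rem:ksp}). Let $I$ be the fiber of $\kq\to\HH\F$. We write $\K(m,n)$ for the $\kq$-module which remains of
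\[\ksp^{\otimes_\kq m}\otimes_\kq I^{\otimes_\kq n}\]
after all shifts of $\HH\F$ have been split off. Thus $\K(m,n)$ is the reduced $n^{th}$ Adams cover of the $m^{th}$ power of $\ksp$. Let $\alpha(k)$ be the sum of the binary digits of $k$.

\begin{letterthm}[Theorem \ref{thm:split}, Corollary \ref{cor:lines}]\label{A}
Over $\operatorname{Spec}\Z$, and hence over every scheme, there is a $2$-local equivalence of $\kq$-modules
\[\kq\otimes\kq\simeq\bigoplus_{k\ge0}\Sigma^{4k,2k}\B_k,\qquad \B_k=\K(k,k-\alpha(k))\oplus\HH V_k.\]
Here $V_k$ is an explicit finite bigraded $\F$-vector space, and the $\kq$-relative homology of $\B_k$ is $B_0(k)$. Each term $\kq\otimes\overline{\kq}^{\otimes\ell}$ of the $\kq$-resolution splits in the same way.
\end{letterthm}

No completion is taken and no torsion is discarded. Over a general scheme, $\kq$ means the pullback of $\kq_\Z$; for a field of characteristic not two this is the usual spectrum \cite{Bac22}. We can work over $\Z$ because of the recent foundational results in \cite{KRO25,Ron26,BH26}.

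Over $\R$, one module governs the $\mathrm E_2$-pages of all the summands. Let $\E=\Ext_{\A(1)^\vee}(\M)$ be the $\mathrm E_2$-page for $\kq$, and let $b\in\E$ be the class of $v_1^4$. By $v_1$-torsion we mean $b$-power torsion.

\begin{letterthm}[Theorems \ref{thm:ext} and \ref{thm:collapse}]\label{B}
Over $\R$, the motivic Adams spectral sequences for $\kq\otimes\kq$ and $\kq\otimes\overline{\kq}^{\otimes\ell}$ collapse at $\mathrm E_2$, $v_1$-torsion included. For $f\ge1$ and $s\ge-3$,
\[\Ext^{s,f,w}_{\A(1)^\vee}(B_0(k))\cong G^{\,s-4k,\ f-\alpha(k),\ w-2k},\]
where $G$ is an extension of the kernel of $\E[h_1^{-1}]\oplus\E[b^{-1}]\to\E[(h_1b)^{-1}]$ by a shift of its cokernel. Lower stems are determined by $\rho$-periodicity. The $k^{th}$ summand has $v_1$-torsion in positive filtration if and only if $\alpha(k)\ge5$, and this torsion reaches filtration exactly $\alpha(k)-4$.
\end{letterthm}

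The last statement has no classical counterpart, since the $v_1$-torsion in $\mathrm{bo}_*\mathrm{bo}$ lies in filtration zero. Our third result puts the splitting over $\R$ into Mahowald's original form.

\begin{letterthm}[Theorem \ref{thm:BG}, Corollary \ref{cor:C2}]\label{C}
After $2$-completion, there are finite $\R$-motivic cell complexes $\HZ_k^\R$, with maps to $\HZ$ carrying their homology isomorphically onto $B_0(k)$. They realize to the spectra $\HZ_k^{C_2}$ of \cite{LPT23}. There are $2$-complete equivalences of modules
\[\kq\otimes\kq\simeq\bigoplus_{k\ge0}\Sigma^{4k,2k}\kq\otimes\HZ_k^\R,\qquad
\ko_{C_2}\otimes\ko_{C_2}\simeq\bigoplus_{k\ge0}\Sigma^{2k(1+\sigma)}\ko_{C_2}\otimes\HZ_k^{C_2}.\]
\end{letterthm}

Here $\sigma$ is the sign representation and $\ko_{C_2}$ is the equivariant realization of $\kq$; see \cite{Kon23,GHIR20}.

As in \cite{Mah81}, we build the $k^{th}$ summand when $k$ is a power of two and then multiply. The proof of Theorem \ref{A} has three steps.
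\begin{enumerate}
\item We show that a finite $\kq$-module with one-dimensional Margolis homologies is determined by their degrees, up to copies of $\HH\F$. The algebra behind this is due to Gheorghe--Isaksen--Ricka over $\mathbb C$ \cite{GIR18} and Gao--Li over $\R$ \cite{GL24}.
\item For $k$ a power of two, we find a model of $\K(k,k-1)$ whose cells have Chow degree $0$ or $1$.
\item We map this model to $\kq\otimes\kq$ by solving equations in Chow degree $0$. There the arithmetic of the base plays no role, and Adams's numerical polynomials \cite{Ada74} suffice.
\end{enumerate}

\subsection{Future directions}
The modules $\B_k$ exist over $\Z$, but we construct finite spectra inducing them only over $\R$, and only after completion. Whether such spectra exist over $\Z$ remains open. We do not resolve the hidden extensions within a single $\pi_{**}\K(m,n)$, and we describe the filtration zero line only as the primitives of $B_0(k)$. We also do not study the differentials of the $\kq$-resolution.

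\subsection{Organization}
Part \ref{p1} proves Theorem \ref{A}. Section \ref{s2} lists the results that we quote, Section \ref{s3} carries out steps (1) and (2), and Sections \ref{s4} and \ref{s5} carry out step (3). Part \ref{p2} concerns the real numbers, with Theorem \ref{B} in Section \ref{s6} and Theorem \ref{C} in Section \ref{s7}.

\subsection{Notation and Conventions}
\begin{itemize}
\item All spectra are $2$-local. The base is $\Z$ in Part \ref{p1} and $\R$ in Part \ref{p2}.
\item The bidegree $(s,w)$ has stem $s$, weight $w$, coweight $s-w$ and Chow degree $s-2w$. We put $\Pi_cX=\bigoplus_w\pi_{c+w,w}X$.
\item $\HH=\HH\F$ and $\M=\pi_{**}\HH$, and $\m\subset\M$ is the ideal of elements of negative weight. For a bigraded $\F$-vector space $V$, the corresponding sum of shifts of $\HH$ is $\HH V$.
\item $\overline\kq$ is the cofiber of the unit of $\kq$. We make $\kq\otimes X$ a $\kq$-module through its left factor.
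\item Ext is indexed by stem, Adams filtration and weight, and $\Ext_\Gamma(N)=\Ext_\Gamma(\M,N)$.
\end{itemize}

\part{The splitting}\label{p1}

\section{Stable motivic homotopy theory over the integers}\label{s2}
In this section we state the foundational results that we use, and describe the homology of $\kq$.

\subsection{Hermitian K-theory}
Let $\kq$ be the very effective cover of the spectrum KQ of \cite{CHN25}.
\begin{enumerate}
\item[(F1)] There are $\mathbb E_\infty$-maps $\kq\to\kgl\to\HZ\to\HH$. Their targets are the cofibers of $\eta$, of the Bott class $u\in\pi_{2,1}\kgl$, and of $2$. In the Wood sequence
\[\Sigma^{1,1}\kq\xrightarrow{\eta}\kq\xrightarrow{\fg}\kgl\xrightarrow{\hy}\Sigma^{2,1}\kq,\]
$\hy(u)$ is the hyperbolic plane \cite[Theorem 4.3]{KRO25}, \cite[Theorems 4.1, 4.2]{Ron26}. The only nonzero group $\pi_{s,w}\HZ$ with $w\ge0$ is $\pi_{0,0}\HZ=\Zt$ \cite{Spi18}.
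\item[(F2)] We have $\Pi_c\kq=0$ for $c<0$ and $\Pi_0\kq=\K^{\mathrm{MW}}_{-*}(\Z)_{(2)}$. In particular $\pi_{0,0}\kq\cong\Zt[C_2]$ is local and $\Pi_0\kq[\eta^{-1}]=\Zt[\eta^{\pm1}]$. The spectrum $\kq[\eta^{-1}]$ is cellular. These are theorems of R\"ondigs \cite{Ron26}.
\item[(F3)] We have $\kgl\simeq\mathrm{MGL}/(x_2,x_3,\dots)$, where the $x_i$ are polynomial generators of the Lazard ring which vanish on the multiplicative formal group law. This follows by \cite{Spi10} from the Hopkins--Morel equivalence $\mathrm{MGL}/(x_1,x_2,\dots)\simeq\HZ$, which holds over $\Z$ by \cite{BH26}.
\item[(F4)] The tautological symplectic bundle has a Borel class $p\in\kq^{4,2}(\mathrm{HP}^\infty)$, which maps to its second Chern class in $\kgl$-cohomology. For a $\kq$-algebra $E$ we have $E^{**}(\mathrm{HP}^\infty)=E^{**}[[p]]$ \cite{PW,CHN25}. The class lifts from KQ because $\Sigma^{-4,-2}\mathrm{HP}^\infty$ is very effective.
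\item[(F5)] A very effective spectrum over $\Z$ has $\Pi_c=0$ for $c<-1$ (Druzhinin; see \cite[Section 3]{Ron26}). For a very effective spectrum $X$ over $\R$, the map $X^\wedge_2\to X^\wedge_{2,\eta}$ is an isomorphism on $\pi_{**}$ \cite[Theorem 5.1]{BH20}. The real Betti realization of $\kq$ has homotopy ring $\Zt[x]$ with $|x|=4$ \cite{Ban26}.
\end{enumerate}
It follows that $\M$ lies in nonnegative coweights, that $\M/\m=\F$, and that $\m$ lies in positive Chow degrees. Induction on coweight shows that $\pi_{**}\kgl$ vanishes in negative Chow degrees, and $\pi_{2*,*}\kgl=\Zt[u]$. The spectrum $\kq$ is cellular, because $\kq/\eta$ and $\kq[\eta^{-1}]$ are.

\subsection{The dual Steenrod algebra and Brown--Gitler comodules}
We write $\xi_i$ and $\tau_i$ for the \emph{conjugate} Milnor generators, of bidegrees $(2^{i+1}-2,2^i-1)$ and $(2^{i+1}-1,2^i-1)$. By \cite{Voe03,Spi18,BH26}, $\HH\otimes\HH$ is a free $\HH$-module, with
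\begin{gather*}
\A^\vee=\M[\xi_1,\xi_2,\dots,\tau_0,\tau_1,\dots]/(\tau_i^2=\tau\xi_{i+1}+\rho\tau_{i+1}),\\
\Delta\xi_n=\sum_i\xi_i\otimes\xi_{n-i}^{2^i},\qquad\Delta\tau_n=1\otimes\tau_n+\sum_i\tau_i\otimes\xi_{n-i}^{2^i}.
\end{gather*}
Let $\A(1)^\vee$ be the quotient by $\xi_1^2,\xi_2,\xi_3,\dots,\tau_2,\tau_3,\dots$. The subalgebra generated by these elements is $\A^\vee\square_{\A(1)^\vee}\M$.

\begin{lemma}\label{lem:Hkq}
The $\HH$-module $\HH\otimes\kq$ is free, $\HH_{**}\kq=\A^\vee\square_{\A(1)^\vee}\M$, and $\pi_{**}(\HH\otimes_\kq\HH)=\A(1)^\vee$.
\end{lemma}
\begin{proof}
In (F3), the $x_i$ with $i+1$ not a power of $2$ map to polynomial generators of $\HH_{**}\mathrm{MGL}$, and the others can be chosen to map to zero. So $\HH\otimes\kgl$ is free with finitely many generators in each coweight, and hence so is its summand $\HH\otimes\kq$. Base change to $\mathbb C$ preserves bases. By \cite[Remark 2.14]{ARO20}, the map $\HH_{**}\kq\to\A^\vee$ is therefore, modulo $\m$, an isomorphism onto the stated subalgebra.

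In particular $\HH^{1,0}(\kq)=\HH^{2,1}(\kq)=0$. Thus $\mathrm{Sq}^1$ and $\mathrm{Sq}^2$ kill $\kq\to\HH$, so $\HH_{**}\kq$ maps into $\A^\vee\square_{\A(1)^\vee}\M$. This map is an isomorphism by Nakayama's lemma. Finally, $\HH\otimes_\kq\HH=(\HH\otimes\HH)\otimes_{\HH\otimes\kq}\HH$, and $\A^\vee$ is free over $\HH_{**}\kq$.
\end{proof}

Give $\xi_i$ and $\tau_i$ \emph{Mahowald weight} $2^i$. The comodule $B_0(k)\subset\HH_{**}\HZ$ is spanned by the monomials in the $\xi_i$ and $\tau_i$, $i\ge1$, of Mahowald weight at most $2k$. The $\A(1)^\vee$-coaction on $\HH_{**}\kq$ preserves Mahowald weight. The substitution $\xi_1^2\mapsto1$, $\xi_{i+1}\mapsto\xi_i$, $\tau_{i+1}\mapsto\tau_i$ identifies the part of Mahowald weight $4k$ with a shift of $B_0(k)$. As in \cite[Theorem 3.20]{CQ21}, this gives an isomorphism of $\A(1)^\vee$-comodules
\begin{equation}\label{eq:algsplit}
\HH_{**}\kq\cong\bigoplus_{k\ge0}\Sigma^{4k,2k}B_0(k).
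\end{equation}

\section{Modules over $\kq$}\label{s3}
In this section we characterize the modules $\K(m,n)$ and give a small presentation of $\K(N,N-1)$. Tensor products and duals are taken over $\kq$, and $\HH^\kq_{**}X=\pi_{**}(\HH\otimes_\kq X)$.

\subsection{A Hurewicz theorem}
A $\kq$-module is \emph{finite} if it lies in the thick subcategory generated by the $\Sigma^{s,w}\kq$. It has \emph{finite type} if it lies in the thick subcategory generated by the cell modules which have, for each $c$, finitely many cells of coweight at most $c$.

\begin{lemma}\label{lem:hur}
The functor $\HH^\kq_{**}$ detects equivalences between modules of finite type. If $X$ has finite type and $\HH\otimes_\kq X\simeq\HH$, then $X\simeq\kq$.
\end{lemma}
\begin{proof}
Let $X\ne0$ have finite type, and let $n$ be least with $\Pi_nX\neq0$. By (F2), $X$ can be built from cells of coweight at least $n$, and $\Pi_nX$ is finitely generated over $\Pi_0\kq$. By (F1), $\HH^\kq_{**}X$ vanishes below coweight $n$ and equals $\Pi_nX/(2,\eta)$ in coweight $n$. Every homogeneous element of $\Pi_0\kq$ with nonzero image in $\M/\m$ is a unit, so this quotient is nonzero by Nakayama's lemma. This proves the first claim. For the second, we must have $n=0$, so the generator of $\HH^\kq_{**}X$ lifts to $\pi_{0,0}X$. Now apply the first claim.
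\end{proof}

Call $X$ \emph{$\HH$-free} if $\HH\otimes_\kq X\simeq\bigoplus_i\Sigma^{s_i,w_i}\HH$ as an $\HH$-module, where the weights $w_i$ are bounded below and only finitely many summands lie below any given coweight. In this case put
\[\Hb X=\HH^\kq_{**}X/\m.\]
This functor preserves tensor products, and duals of finite modules. By Nakayama's lemma, an $\Hb$-isomorphism is an $\HH^\kq_{**}$-isomorphism, and retracts of $\HH$-free modules are $\HH$-free.

\subsection{Margolis homology}
The space $\Hb X$ is a comodule over $\A(1)^\vee/\m$, which is exterior on $\tau_0,\xi_1,\tau_1$. The coefficients of these three elements in the coaction are operators $Q_0,P,Q_1$, which lower bidegree by $(1,0)$, $(2,1)$, $(3,1)$. They square to zero and satisfy the Leibniz rule on tensor products, and $Q_1=Q_0P+PQ_0$ is central. The operator $Q_0$ is the Bockstein, and $P$ is nonzero on $\Hb\kgl=\F\{1,\xi_1\}$.

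These operators generate an $8$-dimensional Frobenius algebra $\D$, whose socle is spanned by $\omega=Q_0PQ_1$. All our $\D$-modules are finite-dimensional below any given stem. A $\D$-module $N$ is \emph{reduced} if $\omega N=0$. Free modules are injective, so every module is the sum of a free module and a reduced one. A \emph{Margolis isomorphism} is a map inducing isomorphisms on homology with respect to each of $Q_0$, $P$ and $Q_1$. The next lemma is essentially contained in \cite{GIR18}.

\begin{lemma}\label{lem:marg}
Let $N$ and $N'$ be reduced $\D$-modules.
\begin{enumerate}
\item If the three Margolis homologies of $N$ vanish, then $N=0$. If $N$ is finite and each of them is $\F$ in bidegree $(0,0)$, then $N=\F$.
\item A Margolis isomorphism $N\to N'$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Over an exterior algebra on two generators of different degrees, a module with vanishing Margolis homologies is free. A finite module whose Margolis homologies are both $\F$ in degree $0$ is the sum of $\F$ and a free module \cite{AM71,AP76}. Apply this to the pairs $(Q_0,Q_1)$ and $(P,Q_1)$. In either case of (1), it shows that $Q_1N$ is acyclic for $Q_0$ and for $P$. Hence $Q_1N$ is free over the exterior algebra $\D/(Q_1)$. As $Q_0PQ_1N=0$, we get $Q_1N=0$, so $N$ equals its $Q_1$-homology.

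For (2), choose a free module $F$ mapping onto $N'$. The kernel $F'$ of $N\oplus F\to N'$ has no Margolis homology. So it is free by (1), and $N\oplus F\cong N'\oplus F'$. Applying $\omega$ shows that the projection $F'\to F$ is an isomorphism on socles, and hence an isomorphism. Thus $N$ maps isomorphically to $(N\oplus F)/F'=N'$.
\end{proof}

\begin{lemma}\label{lem:free}
Let $X$ be $\HH$-free, let $F\subset\Hb X$ be a free submodule, and put $V=\omega F$. There is a $\kq$-module map $\HH V\to X$ which induces an isomorphism onto $F$. If $X$ is finite, this map has a retraction.
\end{lemma}
\begin{proof}
By (F1) and Lemma \ref{lem:Hkq}, $\HH$ is finite and $\Hb\HH$ is free of rank one, with socle in bidegree $(0,0)$. Maps from $X$ to shifts of $\HH$ correspond to $\M$-linear functionals on $\HH^\kq_{**}X$. Maps from shifts of the dual $D\HH$ to $X$ correspond to elements of $\HH^\kq_{**}X$, and the universal such element freely generates $\Hb D\HH$.

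A functional which is nonzero on the socle of $\Hb D\HH$ gives an equivalence $D\HH\simeq\Sigma^{-6,-2}\HH$, by Lemma \ref{lem:hur}. Lifting a $\D$-basis of $F$ now gives $\HH V\to X$. For finite $X$, functionals dual to a basis of $V$ give a map $X\to\HH V$. The composite self-map of $\HH V$ is an isomorphism on the socle of $\Hb$, and so is an equivalence.
\end{proof}

So every finite $\HH$-free module can be written $X\simeq X^\red\oplus\HH V$, with $\Hb X^\red$ reduced.

\begin{definition}
A finite $\HH$-free module $X$ has \emph{type} $(m,n)$ if the homologies of $\Hb X$ with respect to $Q_0$, $Q_1$ and $P$ are one-dimensional, in the respective bidegrees
\[(0,0),\qquad(2m+2n,\,m+n),\qquad(3m+n,\,m+n).\]
\end{definition}
Types add under tensor products. Since $\Hb I=\Sigma^{-1,0}(\Hb\HH/\F)$, the module $I$ has type $(0,1)$.

\begin{proposition}\label{prop:rigid}
If $X$ and $X'$ have the same type, then $X^\red\simeq X'^{\,\red}$. If also $\Hb X\cong\Hb X'$, then $X\simeq X'$.
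\end{proposition}
\begin{proof}
It suffices to treat reduced $X$ and $X'$. Each Margolis homology of $W=DX\otimes X'$ is $\F$ in bidegree $(0,0)$. Hence $\Hb W^\red=\F$ by Lemma \ref{lem:marg}(1), and $W^\red\simeq\kq$ by Lemma \ref{lem:hur}. Let $g:X\to X'$ be adjoint to the inclusion $\kq\to W$. Then $g_*\in\Hb W=\mathrm{Hom}(\Hb X,\Hb X')$ is nonzero in each Margolis homology, which means that $g_*$ is a Margolis isomorphism. By Lemmas \ref{lem:marg}(2) and \ref{lem:hur}, $g$ is an equivalence.
\end{proof}

\subsection{Lightning flashes}
For a $\kq$-module $X$, let $R_n(X)=\pi_{2n,n}(\kgl\otimes_\kq X)$. These groups form a graded $\Zt[u]$-module $R(X)$. Let $J$ be the ideal $(2,u)$. The Wood sequence gives natural maps
\[\pi_{2n,n}X\xrightarrow{\fg}R_n(X)\xrightarrow{\hy}\pi_{2n-2,n-1}X\]
with composite zero. Put $d=\fg\circ\hy$, so that $d^2=0$.

\begin{lemma}\label{lem:d}
\begin{enumerate}
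\item For $x\in R(X)$ we have $d(ux)+u\,dx=2x$.
\item There is a class $\iota\in R_1(\kgl)$ such that $R(\kgl)$ is free on $\iota$ and $d\iota$. Evaluation at $\iota$ identifies $[\Sigma^{2n,n}\kgl,X]_\kq$ with $R_{n+1}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\pi_{2*,*}\kgl$ we have $d(1)=0$ and $d(u)=2$, and then $d^2=0$ forces $d(u^2)=0$. So the $\kq$-linear endomorphism $d\circ u+u\circ d-2$ of $\kgl$ kills $1$ and $u$. Since it kills $1$, it is the composite of $\hy$ with a class $cu\in\pi_{2,1}\kgl$. Its value on $u$ is then $2cu$, so $c=0$.

For (2), use $\kgl=\kq/\eta$ and the self-duality $DC\eta\simeq\Sigma^{-2,-1}C\eta$, and let $\iota$ be the coevaluation. The duality exchanges the inclusion of the bottom cell with the projection to the top cell. So projecting either factor of $C\eta\otimes C\eta$ to its top cell takes $\iota$ to a unit multiple of the bottom cell. This says that $d\iota$ and $\iota$ form a basis.
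\end{proof}

Fix $N\ge1$ and let $U_0=\bigoplus_{j=0}^{N-1}\Sigma^{4j,2j}\kgl$. Let $x_{2j+1}$ be the class $\iota$ of the $j^{th}$ summand and let $x_{2j}=dx_{2j+1}$. Then $R(U_0)$ is free on $x_0,\dots,x_{2N-1}$. Put $r_j=2x_j-ux_{j-1}$ for $1\le j\le 2N-1$. By Lemma \ref{lem:d},
\begin{equation}\label{eq:dr}
dr_{2j}=-r_{2j-1},\qquad d(ux_{2N-1})=r_{2N-1}.
\end{equation}

\begin{definition}
Let $L_N$ be the cofiber of the map
\[U_1=\bigoplus_{j=1}^{N-1}\Sigma^{4j-2,2j-1}\kgl\ \oplus\ \Sigma^{4N-2,2N-1}\kq\longrightarrow U_0\]
which classifies $r_2,r_4,\dots,r_{2N-2}$ and $\hy(ux_{2N-1})$.
\end{definition}

\begin{proposition}\label{prop:L}
The module $L_N$ is $\HH$-free of type $(N,N-1)$, and $L_1\simeq\ksp$. The space $\Hb L_N$ has a basis $x_0,\dots,x_{2N-1},s_1,\dots,s_{2N-1}$, with $|x_j|=(2j,j)$, $|s_j|=(2j+1,j)$ and
\[Q_0s_j=x_j,\qquad Q_1s_j=x_{j-1}.\]
Its $Q_0$-, $Q_1$- and $P$-homologies are generated by $x_0$, $x_{2N-1}$ and $s_{2N-1}$.
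\end{proposition}
\begin{proof}
By \eqref{eq:dr}, the basis of $R(U_1)$ maps to the elements $\pm r_j$. So the map $U_1\to U_0$ becomes zero over $\HH$, which gives the stated basis. Over $\HZ$ the basis maps to the elements $\pm2x_j$, which gives $Q_0s_j=x_j$. The operator $P$ preserves Chow degree, so it can be read off from $U_0$ and $U_1$. Its nonzero values are $Px_{2j+1}=x_{2j}$ and $Ps_{2j}=s_{2j-1}$. The formula for $Q_1=Q_0P+PQ_0$ and the Margolis homologies follow.

When $N=1$, the attaching class in $\pi_{2,1}\kgl=\Zt u$ is a generator, because its image $r_1$ under $\fg$ is not divisible by $2$.
\end{proof}

Thus $\ksp$ has type $(1,0)$, and $\K(m,n)=(\ksp^{\otimes m}\otimes I^{\otimes n})^\red$ is the unique reduced module of type $(m,n)$. In particular $L_N\simeq\K(N,N-1)$.

\begin{remark}\label{rem:ksp}
Over a field of characteristic not two, map the sequence defining $\ksp$ to the Wood sequence $\Sigma^{2,1}\mathrm{KQ}\to\mathrm{KGL}\to\Sigma^{4,2}\mathrm{KQ}$. On the first two terms this is an isomorphism on the sheaves $\underline\pi_{s,0}$ for $s\ge-1$, since $\tilde{\mathrm s}_{-1}\mathrm{KQ}=0$ \cite{Bac17} and $\underline\pi_{-3,-1}\mathrm{KQ}=0$. By the five lemma, $\ksp$ is the very effective cover of $\Sigma^{4,2}\mathrm{KQ}$. This is the spectrum of \cite[Theorem D]{Mor25a}.
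\end{remark}

\section{Cooperations in Chow degree zero}\label{s4}
In this section we study the rings
\[R=R(\kq\otimes\kq)=\kgl_{2*,*}\kq\qquad\text{and}\qquad R'=\kgl_{2*,*}\kgl.\]
Since $\eta$ vanishes in $\kgl$, the map $R\to R'$ is a split injection of $\Zt[u]$-modules, and $R'_n\cong R_n\oplus R_{n-1}$.

By (F3), $\pi_{**}(\kgl\otimes\kgl)$ vanishes in negative Chow degrees, and
\[R'=\Zt[u]\otimes_{\MU_*}\MU_*\MU\otimes_{\MU_*}\Zt[v],\]
where $v$ is the Bott class of the right factor. This ring carries the universal strict isomorphism between the multiplicative formal group laws with parameters $u$ and $v$, and $R'\otimes\Q=\Q[u,v]$. The same vanishing holds for the summand $\kgl\otimes\kq$, so
\begin{equation}\label{eq:RJ}
R/JR=\HH_{2*,*}\kq=\F[\xi_1^2,\xi_2,\xi_3,\dots].
\end{equation}

\subsection{Numerical polynomials}
Put $\bar u=u/2$ and $\bar v=v/2$. Let $\N'$ be the graded ring whose homogeneous elements are the $F\in\Zt[\bar u,\bar v]$ with $F(1,l)\in\Zt$ for every odd integer $l$, where we evaluate at $(u,v)=(1,l)$. The next result is a Chow degree zero form of Adams's description of $\mathrm{ku}_*\mathrm{ku}$ \cite[Part III, Section 17]{Ada74}; see also \cite{BOSS19}.

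\begin{proposition}\label{prop:Rprime}
The image of $R'$ in $\Q[u,v]$ is $\N'$, and $JR'$ is torsion free.
\end{proposition}
\begin{proof}
The ring $R'$ is generated by $u$, $v$ and the coefficients of the strict isomorphism. Rationally these coefficients are $\pm(v-u)\cdots(v-nu)/(n+1)!$, which lie in $\N'$. So $R'$ maps to $\N'$.

Let $p_k=\prod_{j=1}^k(\bar v-(2j-1)\bar u)$. These form a $\Zt[\bar u]$-basis of $\Zt[\bar u,\bar v]$, and $p_k(1,2t+1)=k!\binom tk$. As $k!$ has $2$-adic valuation $k-\alpha(k)$, the ring $\N'$ is spanned over $\Zt[u]$ by the $\bar u^jp_k$ with $0\le j\le k-\alpha(k)$. Hence $\N'/J\N'$ embeds in $\F[\bar u,\bar v]$, with basis the corresponding monomials $\bar u^jp_1^k$.

By $2$-typification, $R'$ is generated over $\Zt[u]$ by the images of the classes $t_n\in\BP_*\BP$. Here $v_1$ maps to a unit multiple of $u$, and $2t_1$ to a unit multiple of $v-u$. In particular $v\in JR'$. For $n\ge2$, the classes $v_n$ and $\eta_R(v_n)$ map to multiples of $u^{2^n-1}$ and $v^{2^n-1}$. We have $\eta_R(v_n)\equiv\sum_{i=0}^nv_it_{n-i}^{2^i}$ modulo $(2,v_1,\dots)^2$, where $v_0=2$ \cite[Section 4.3]{Rav86}. Therefore
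\begin{equation}\label{eq:rel}
2t_n+ut_{n-1}^2\in J^2R'\qquad(n\ge2).
\end{equation}
So $t_1$ maps to $p_1$ in $\F[\bar u,\bar v]$, and $t_n$ maps to $\bar u$ times the image of $t_{n-1}^2$.

View a monomial $t^E$ as a partition of an integer $k$ into $r$ powers of two, in which $t_n$ is a part of size $2^{n-1}$. Its image is $\bar u^{k-r}p_1^k$. Every $r$ with $\alpha(k)\le r\le k$ occurs. Thus $R'\to\N'/J\N'$ is onto, and so is $R'\to\N'$ by Nakayama's lemma.

Next we show that for $s\ge1$ the map
\[J^sR'/J^{s+1}R'\longrightarrow2^s\Zt[\bar u,\bar v]/2^{s+1}\Zt[\bar u,\bar v]\]
is injective. The source is spanned by the elements $2^{s-c}u^ct^E$, which map to $2^s\bar u^{c+k-r}p_1^k$. It suffices to show that two such elements agree when they have the same $k$ and the same $c-r$. By \eqref{eq:rel}, we may merge two equal parts of $E$ while exchanging a factor $u$ for a factor $2$, and we may reverse this move.

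For $\alpha(k)<r\le k$, let $\Gamma_r$ be the graph whose vertices are the partitions of $k$ into $r$ or $r-1$ powers of two, and whose edges are merges. We claim that $\Gamma_r$ is connected. This is clear for $r=k$. If $\Gamma_{r+1}$ is connected, then any two partitions with $r$ parts are joined by a chain in which neighbors are distinct merges of one partition. Distinct merges involve parts of different sizes, so they commute, and neighbors have a common merge. Also, each partition with $r-1$ parts is a merge of one with $r$ parts. Hence $\Gamma_r$ is connected.

Given two elements as above, merge parts in the one with more parts until both have the same $r$ and $c$. If $r$ is $k$ or $\alpha(k)$, the partition is unique. Otherwise the elements are connected through $\Gamma_r$ when $c\ge1$, and through $\Gamma_{r+1}$ when $s-c\ge1$. This proves injectivity. Each $R'_n$ is finitely generated over $\Zt$, so the $J$-adic filtration is separated. It follows that $JR'$ embeds in $\Q[u,v]$.
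\end{proof}

\subsection{Classes coming from $\kq\otimes\kq$}

\begin{lemma}\label{lem:c}
There are classes $c_n\in\pi_{4n,2n}(\kq\otimes\kq)$ such that $\fg(c_n)$ has rational image
\[(-1)^n\frac{2}{(2n+2)!}\prod_{j=1}^n(v^2-j^2u^2).\]
If $n+1$ is not a power of two, then $\fg(c_n)\in JR$.
\end{lemma}
\begin{proof}
Use (F4) to expand the right Borel class in terms of the left one, as $p_R=\sum c_np_L^{n+1}$. Pass to $\kgl\otimes\kgl$, and restrict to the symplectic bundle $\mathcal O(1)\oplus\mathcal O(-1)$ on $\mathbb P^\infty$. In the rational additive coordinate $t$, the two classes become $(2-2\cosh ut)/u^2$ and $(2-2\cosh vt)/v^2$. The formula now follows from the Chebyshev identity
\[2\cosh(lt)-2=\sum_{n\ge1}\frac{2}{(2n)!}\prod_{j=0}^{n-1}(l^2-j^2)\,(2\cosh t-2)^n.\]
Modulo $JR'$, both formal group laws are additive. So the right orientation is an additive power series in the left one, and the Borel classes are the squares of the orientations. Hence only the powers $p_L^{2^i}$ occur in $p_R$ modulo $JR'$. Finally, $R\cap JR'=JR$ because $R$ is a summand.
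\end{proof}

Put $q_k=\prod_{j=1}^k(\bar v^2-(2j-1)^2\bar u^2)$, so that $q_k(1,2t+1)=(2k)!\binom{t+k}{2k}$.

\begin{corollary}\label{cor:R}
The module $JR$ is torsion free. The image $\N$ of $R$ in $\Q[u,v]$ is the $\Zt[u]$-span of the $\bar u^jq_k$ with $0\le j\le2k-\alpha(k)$. Rationally, $d$ is zero in even degrees and is division by $\bar u$ in odd degrees.
\end{corollary}
\begin{proof}
The ring $R\otimes\Q$ contains $u$ and $\fg(c_1)$. Counting dimensions in $R'_n\cong R_n\oplus R_{n-1}$ shows that it equals $\Q[u,v^2]$. Since $R$ is a summand of $R'$, we get $\N=\N'\cap\Q[u,v^2]$. The polynomial $\binom{t+k}{2k}$ is integer valued, vanishes at $t=0,\dots,k-1$, and is $1$ at $t=k$. Also $(2k)!$ has valuation $2k-\alpha(k)$. Expanding in the basis $q_k$ therefore gives the stated span.

The operator $d$ is linear over $\pi_{2*,*}(\kq\otimes\kq)$ and kills $1$. It commutes with $u^2$ by Lemma \ref{lem:d}. So it vanishes on $\Q[u^2,v^2]$, and Lemma \ref{lem:d} then determines it in odd degrees.
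\end{proof}

\begin{proposition}\label{prop:lift}
Let $N$ be a power of two. If $z\in(JR)_{4N}$ has rational image $u\bar u^{2N-1}q_N$, then $\hy(z)=0$.
\end{proposition}
\begin{proof}
Set $u=1$ and $v=2t+1$, and write $g_k=\binom{t+k}{2k}$. The integer $e_k=4k-\alpha(k)-4N$ is negative for $k\le N$. It is positive for $N<k\le2N$, since $\alpha(N+j)\le1+j$. By Corollary \ref{cor:R}, $\N_{4N}$ has a basis consisting of the $g_k$ for $k\le N$ and the $2^{e_k}g_k$ for $N<k\le2N$. Doubling the latter elements gives a basis of $(J\N)_{4N}$. The image of $z$ is a unit multiple of $g_N$.

By Lemma \ref{lem:c}, $\fg(c_{2N})$ lies in $JR$. Its polynomial vanishes at $t=0,\dots,N-1$, and at $t=N$ it takes the value
\[\frac{2}{(4N+2)!}\cdot\frac{(4N+1)!}{2N+1}=\frac1{(2N+1)^2}.\]
So this polynomial lies in $(2N+1)^{-2}g_N+2\N_{4N}$. Hence there are $\lambda\in\Zt^\times$ and $x\in R_{4N}$ such that
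\[z=\lambda\,\fg(c_{2N})+2x\]
holds rationally. Both sides lie in $JR$, so it holds in $R$. The class $u\,dx$ is torsion by Corollary \ref{cor:R}, and it lies in $JR$, so it vanishes. Thus $2x=d(ux)$, and $z$ is in the image of $\fg$.
\end{proof}

\section{The splitting of $\kq\otimes\kq$}\label{s5}
In this section we prove Theorem \ref{A}. Write $Y=\kq\otimes\kq$. By Lemma \ref{lem:Hkq},
\[\Hb Y=\F[\xi_1^2,\xi_2,\xi_3,\dots]\otimes\Lambda(\tau_2,\tau_3,\dots).\]
The three operators act as derivations. Their nonzero values on generators are $Q_0\tau_n=\xi_n$ and $Q_1\tau_n=P\xi_n=\xi_{n-1}^2$, for $n\ge2$. So the $Q_0$-, $Q_1$- and $P$-homologies are
\begin{equation}\label{eq:margY}
\F[\xi_1^2],\qquad\Lambda(\xi_2,\xi_3,\dots),\qquad\Lambda(\tau_2,\tau_3,\dots).
\end{equation}
Each is one-dimensional in each Mahowald weight $4k$, and at most one-dimensional in each bidegree.

\begin{proposition}\label{prop:phi}
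For $N=2^i$, there is a $\kq$-module map $\varphi:\Sigma^{4N,2N}L_N\to Y$ which takes the three Margolis homology generators to the classes of $\xi_1^{2N}$, $\xi_{i+2}$ and $\tau_{i+2}$.
\end{proposition}
\begin{proof}
For odd $j\le2N-1$, use Corollary \ref{cor:R} to choose $y_j\in R_{2N+j}$ with rational image $\bar u^jq_N$. By Lemma \ref{lem:d}, there is a map $\Sigma^{4N,2N}U_0\to Y$ sending $x_j$ to $y_j$ for odd $j$. For even $j$, the image $y_j=dy_{j+1}$ of $x_j$ also has rational image $\bar u^jq_N$. Each $r_j$ therefore maps to a torsion element of $JR$, and so to zero. By Proposition \ref{prop:lift}, $\hy(uy_{2N-1})=0$. Hence the map extends over $\Sigma^{4N,2N}L_N$.

Consider the ring map $R\to\Zt[\bar u,\bar v]/(2,\bar u)$. It kills $JR$ and all elements of odd degree. So it factors through \eqref{eq:RJ} and kills $\xi_n$ for $n\ge2$. It sends $y_0$ to $\bar v^{2N}\ne0$. Thus $\xi_1^{2N}$ occurs in $\varphi_*x_0\in\Hb Y$.

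Let $\epsilon:\Hb Y\to\F$ take the value $1$ on each monomial of Mahowald weight $4N$ in the $\xi_n$ alone, and the value $0$ on all other monomials. Then $\epsilon Q_0=\epsilon Q_1$. By Proposition \ref{prop:L}, $\epsilon(\varphi_*x_j)$ is independent of $j$. In the bidegrees of $\varphi_*x_0$, $\varphi_*x_{2N-1}$ and $\varphi_*s_{2N-1}$, the only monomials of Mahowald weight $4N$ are $\xi_1^{2N}$, $\xi_{i+2}$ and $\tau_{i+2}$. We conclude that
\[1=\epsilon(\varphi_*x_0)=\epsilon(\varphi_*x_{2N-1})=\epsilon(Q_0\varphi_*s_{2N-1}),\]
so each of these monomials occurs in the corresponding cycle. By \eqref{eq:margY}, the components of other Mahowald weights are boundaries.
\end{proof}

Put $V_k=\omega\cdot(B_0(k)/\m)$ and $\B_k=\K(k,k-\alpha(k))\oplus\HH V_k$.

\begin{thm}\label{thm:split}
There is an equivalence of $\kq$-modules $\Phi:\bigoplus_{k\ge0}\Sigma^{4k,2k}\B_k\to\kq\otimes\kq$ which restricts to the left unit on $\B_0=\kq$. Moreover $\HH^\kq_{**}\B_k\cong B_0(k)$ as $\A(1)^\vee$-comodules.
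\end{thm}
\begin{proof}
\emph{Construction.} Let $X_k$ be the tensor product over $\kq$ of the $L_{2^i}$, where $2^i$ runs through the binary expansion of $k$. It has type $(k,k-\alpha(k))$, so $X_k^\red\simeq\K(k,k-\alpha(k))$ by Proposition \ref{prop:rigid}. Multiply the maps of Proposition \ref{prop:phi} in the $\kq$-algebra $Y$, and restrict to $X_k^\red$. By \eqref{eq:margY}, the resulting map $\Sigma^{4k,2k}X_k^\red\to Y$ takes each Margolis homology isomorphically onto the part of Mahowald weight $4k$.

In the part of $\Hb Y$ of Mahowald weight $4k$, choose a free submodule $F_k$ with reduced quotient. Lemma \ref{lem:free} realizes it by a map $\Sigma^{4k,2k}\HH V_k\to Y$. Together these maps define $\Phi$.

\emph{Homology.} The map $\bigoplus_k\Sigma^{4k,2k}\Hb X_k^\red\to\Hb Y/\bigoplus_kF_k$ is a Margolis isomorphism of reduced modules. By Lemma \ref{lem:marg}, $\Phi$ is an isomorphism on $\Hb$, and hence on $\HH^\kq_{**}$. The same argument applies to the component from the $k^{th}$ summand to the $k^{th}$ summand of \eqref{eq:algsplit}, which proves the last claim of the theorem.

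\emph{The cofiber.} The cofiber $C$ of $\Phi$ is cellular and very effective, and $\HH\otimes_\kq C=0$. The source of $\Phi$ has finite type, and so does $Y/\eta\simeq\kq\otimes\kgl$ by (F3). Lemma \ref{lem:hur} gives $C/\eta=0$.

Suppose that $C\neq0$. By (F5), there is a least $n$ with $\Pi_nC\ne0$. By (F2), $\Pi_nC=A[\eta^{\pm1}]$ for a nonzero $\Zt$-module $A$. We can build $C$ from free $\kq[\eta^{-1}]$-modules on spheres $S^{j,0}$ with $j\ge n$, in such a way that the cells of dimensions $n$ and $n+1$ give a presentation of $A$. Since $\mathrm W(\Z)=\mathrm W(\R)$, the base change $C_\R$ also has $\Pi_nC_\R=A[\eta^{\pm1}]$. Its $\eta$-completion is zero, so (F5) gives $\pi_{**}(C_\R/2)=0$. Thus $A$ is a $\Q$-vector space.

Real Betti realization sends $\eta$ to $\pm2$, so the same presentation shows that $\pi_n\Be^\R(C_\R)=A\otimes\Q=A$. On the other hand, $\Sigma^{4k,2k}\B_k$ realizes to a finite $2k$-connective $\Be^\R(\kq)$-module. By (F5), the source and the target of $\Phi$ therefore both realize to spectra whose homotopy groups are finitely generated over $\Zt$. So $A$ is finitely generated, and hence zero. This contradiction shows that $C=0$.
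\end{proof}

For $\mathbf k=(k_1,\dots,k_\ell)$, write $|\mathbf k|=\sum k_j$ and $\alpha(\mathbf k)=\sum\alpha(k_j)$, and put $V_{\mathbf k}=\omega\cdot\bigotimes_j(B_0(k_j)/\m)$.

\begin{corollary}\label{cor:lines}
For $\ell\ge0$, there is an equivalence of $\kq$-modules
\[\kq\otimes\overline\kq^{\otimes\ell}\simeq\bigoplus_{k_1,\dots,k_\ell\ge1}\Sigma^{4|\mathbf k|,2|\mathbf k|}\Big(\K\big(|\mathbf k|,|\mathbf k|-\alpha(\mathbf k)\big)\oplus\HH V_{\mathbf k}\Big).\]
\end{corollary}
\begin{proof}
The left side is the $\ell^{th}$ tensor power over $\kq$ of $\kq\otimes\overline\kq\simeq\bigoplus_{k\ge1}\Sigma^{4k,2k}\B_k$. Types add, so Proposition \ref{prop:rigid} identifies the summands.
\end{proof}

Base change is symmetric monoidal and preserves sums, so these equivalences hold over every scheme.

\part{Applications in $\mathrm{SH}(\R)$}\label{p2}

\section{The motivic Adams spectral sequence}\label{s6}
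In this section we prove Theorem \ref{B}. Now $\M=\F[\tau,\rho]$, and Ext is taken over $\A(1)^\vee$ unless we indicate otherwise.

For an $\HH$-free $\kq$-module $X$, the tower $I^{\otimes_\kq f}\otimes_\kq X$ gives a relative Adams spectral sequence with $\mathrm E_2(X)=\Ext(\HH^\kq_{**}X)$. When $X$ is $\kq\otimes\kq$ or $\kq\otimes\overline\kq^{\otimes\ell}$, change of rings shows that the ordinary motivic Adams spectral sequence maps isomorphically to it from $\mathrm E_2$ onward. By Section \ref{s5}, it suffices to study the modules $\K(m,n)$, since $\mathrm E_2(\HH V)=\M\otimes V$ lies in filtration zero.

\subsection{Background}
We use the following results of \cite{Hil11,GHIR20}, in the form given in \cite[Section 6.1]{Mor25a}. The spectral sequence for $\kq$ collapses. Its $\mathrm E_2$-page $\E$ vanishes in coweights congruent to $3$ modulo $4$, and has the following generators.
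\[\begin{array}{c|cccc}
&\rho&\tau^4&h_0&\tau^2h_0\\\hline
(s,f,w)&(-1,0,-1)&(0,0,-4)&(0,1,0)&(0,1,-2)
\end{array}\]
\[\begin{array}{c|ccccc}
&h_1&\tau h_1&a&\tau^2a&b\\\hline
(s,f,w)&(1,1,1)&(1,1,0)&(4,3,2)&(4,3,0)&(8,4,4)
\end{array}\]
The relations give $\E[h_1^{-1}]=\F[\rho,b,h_1^{\pm1}]$. In this ring $\tau^2a=\rho^3h_1^{-1}b$ and $\tau^4=\rho^4h_1^{-4}b$, while $h_0$, $\tau^2h_0$, $\tau h_1$ and $a$ vanish. We also use that $\Ext_{\A(0)^\vee}(\M)=\F[\rho,\tau^2,h_0]/(\rho h_0)$, and that $\Ext^{2n,n,n}_{E(1)^\vee}(\M)=\F\{v_1^n\}$ for $E(1)^\vee=\A(1)^\vee/(\xi_1)$.

Let $G_{\mathrm{per}}$ be the kernel of
\[\E[h_1^{-1}]\oplus\E[b^{-1}]\longrightarrow\E[(h_1b)^{-1}]=\F[\rho,h_1^{\pm1},b^{\pm1}],\]
and let $G_{\mathrm{tor}}$ be its cokernel, shifted by $(-1,1,0)$. Both can be read off from the formulas above.
\begin{itemize}
\item $G_{\mathrm{per}}$ is the submodule of $\E[b^{-1}]$ consisting of all classes of nonnegative coweight and the $h_1$-power torsion classes of negative coweight.
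\item $G_{\mathrm{tor}}$ has a basis of classes $\gamma_{i,j,l}=[\rho^ih_1^{-j}b^{-l}]$, with $i\ge0$, $l\ge1$ and $j>e(i)$. Here $e(i)=4\lfloor i/4\rfloor+1$ if $i\equiv3\pmod4$, and $e(i)=4\lfloor i/4\rfloor$ otherwise. The degree of $\gamma_{i,j,l}$ is
\[(-i-j-8l-1,\ 1-j-4l,\ -i-j-4l).\]
\end{itemize}
Note that $i\le j+1$ for each basis element. We obtain
\begin{equation}\label{eq:lines}
2f-s\ge0\ \text{ on }G_{\mathrm{per}},\qquad 2f-s\le4\ \text{ on }G_{\mathrm{tor}}.
\end{equation}
The module $G_{\mathrm{tor}}$ lies in coweights $-5,-9,\dots$, and it is both $b$-power torsion and $\rho$-power torsion.

\subsection{The $\mathrm E_2$-page}
Let $B=B_0(1)\cong\HH^\kq_{**}\ksp$. The exact sequence
\begin{equation}\label{eq:theta}
0\to B\to\A(1)^\vee\square_{\A(0)^\vee}\M=\M\{1,\xi_1,\tau_1,\xi_1\tau_1\}\to\Sigma^{5,2}\M\to0
\end{equation}
defines a class $\theta\in\Ext^{4,1,2}(B)$. Taking the colimit along multiplication by $\theta$, put
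\[G^{s,f,w}=\operatorname*{colim}_m\ \Ext^{s+4m,\,f+m,\,w+2m}(B^{\otimes m}).\]

\begin{thm}\label{thm:ext}
There is an exact sequence of $\E$-modules $0\to G_{\mathrm{tor}}\to G\to G_{\mathrm{per}}\to0$. For $f\ge1$ and $s\ge-3$, there is an isomorphism, compatible with the action of $\E$,
\[\mathrm E_2^{s,f,w}(\K(m,n))\cong G^{\,s-4m,\ f+n-m,\ w-2m}.\]
For $f\ge1$ and $s\le-1$, multiplication by $\rho$ is a bijection from stem $s$ to stem $s-1$.
\end{thm}
\begin{proof}
For $f\ge1$, dimension shifting gives $\mathrm E_2^{s,f,w}(\K(m,n))\cong\Ext^{s,f+n,w}(B^{\otimes m})$. The groups $\Ext(B^{\otimes m}/\rho)$ are $\mathbb C$-motivic Ext groups and vanish in negative stems. This proves the last claim.

Tensoring \eqref{eq:theta} with $B^{\otimes m}$ gives an exact sequence
\begin{multline*}
\Ext_{\A(0)^\vee}^{s+5,f,w+2}(B^{\otimes m})\to\Ext^{s,f,w}(B^{\otimes m})\\
\xrightarrow{\theta}\Ext^{s+4,f+1,w+2}(B^{\otimes m+1})\to\Ext_{\A(0)^\vee}^{s+4,f+1,w+2}(B^{\otimes m}).
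\end{multline*}
Over $\A(0)^\vee$, the comodule $B^{\otimes m}$ is the sum of $\M$ and a cofree comodule. Its Ext in positive filtration is therefore concentrated in stem $0$. So $\theta$ is bijective for $f\ge1$ and $s\ge-3$, which proves the second claim.

The classes $h_1$ and $b$ act by zero on the outer terms. Thus $\theta$, and hence $\E\to G$, becomes an isomorphism after either class is inverted. To finish, let $\mathbf G$ be the colimit of the derived Hom complexes defining $G$. It is a module over the $\mathbb E_\infty$-algebra $\mathrm{RHom}(\M,\M)$. By change of rings, $\mathbf G/h_1$ computes the same colimit over $E(1)^\vee$.

Over $E(1)^\vee$ we have $B\cong\Sigma^{-1,0}(E(1)^\vee/\M)$, by matching $1,\xi_1,\tau_1$ with $\tau_0,\tau_1,\tau_0\tau_1$. So the connecting maps identify $\Ext_{E(1)^\vee}^{s,f,w}(B^{\otimes m})$ with $\Ext_{E(1)^\vee}^{s,f+m,w}(\M)$ for $f\ge1$. The sequence \eqref{eq:theta} does not split over $E(1)^\vee$, since $Q_1(\xi_1\tau_1)=\xi_1$. Hence $\theta$ becomes $v_1^2$, and the homology of $\mathbf G/h_1$ is $\Ext_{E(1)^\vee}(\M)[v_1^{-1}]$. The class $b$ is not divisible by $h_1$, so it restricts to $v_1^4$.

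Thus $b$ is invertible on $\mathbf G/h_1$. Equivalently, $h_1$ is invertible on the fiber of $\mathbf G\to\mathbf G[b^{-1}]$. So $\mathbf G$ is the pullback of $\mathbf G[h_1^{-1}]$ and $\mathbf G[b^{-1}]$ over $\mathbf G[(h_1b)^{-1}]$. The Mayer--Vietoris sequence gives the first claim.
\end{proof}

The $b$-power torsion of $G$ is exactly $G_{\mathrm{tor}}$. As this is $\rho$-power torsion, the theorem shows that $\mathrm E_2(\K(m,n))$ has no $b$-power torsion of positive filtration in negative stems. The class $\gamma_{i,j,l}$ has positive filtration in $\mathrm E_2(\K(m,n))$ exactly when $j+4l\le m-n$, and its stem is then positive. We obtain the following.

\begin{corollary}
The $v_1$-torsion of positive filtration in $\Ext(B_0(k))$ has as a basis the $\gamma_{i,j,l}$ with $j+4l\le\alpha(k)$. It is nonzero if and only if $\alpha(k)\ge5$, and then its highest filtration is $\alpha(k)-4$.
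\end{corollary}

For instance, $\gamma_{0,1,1}$ gives a nonzero $v_1$-torsion class in $\Ext^{114,1,57}(B_0(31))$.

\begin{remark}
Theorem \ref{thm:ext} places the $h_1$-periodic classes of $\Ext(B_0(k))$ in coweights $2k,2k+4,\dots$. When $\alpha(k)>1$, this differs by a suspension from the closed formula in \cite[Section 8.1]{Mor25a}. For $k=3$, our answer can be checked from the inclusion $\Sigma^{4,2}B^{\otimes2}\subset B_0(3)$, whose cokernel is $\A(1)^\vee\square_{\A(0)^\vee}\M$.
\end{remark}

\subsection{Differentials}
Classes in $G_{\mathrm{tor}}$ are killed by powers of $\tau^4$ and of $\rho$, so neither the complex nor the real Betti realization detects them. We use their position instead.

\begin{thm}\label{thm:collapse}
The spectral sequence for $\K(m,n)$ collapses at $\mathrm E_2$. Hence so do the motivic Adams spectral sequences for $\kq\otimes\kq$ and $\kq\otimes\overline\kq^{\otimes\ell}$.
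\end{thm}
\begin{proof}
Tensoring with $I$ shifts the Adams tower, and the resulting map of $\mathrm E_2$-pages is bijective in positive filtration. So it suffices to treat the powers $\ksp^{\otimes_\kq m}$. The class $\theta$ is a permanent cycle, since $G$ vanishes in coweight $-1$.

Suppose that $d_rx=y\neq0$, with $r$ minimal over all $m$. The map $\theta^m:\E\to\Ext(B^{\otimes m})$ is an isomorphism after inverting $b$. So for large $t$, the class $b^tx$ lies in $\E\theta^m$ and is a permanent cycle. Thus $b^ty=0$. It follows that $y$ has nonnegative stem and is a nonzero element of $G_{\mathrm{tor}}$.

After replacing $x$ and $y$ by $\theta x$ and $\theta y$, we may assume that $x$ has positive filtration, and so regard it as an element of $G$. Its coweight in $G$ is divisible by $4$, so it has nonzero image in $G_{\mathrm{per}}$. But $d_r$ raises $2f-s$ by $2r+1\ge5$. This contradicts \eqref{eq:lines}.
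\end{proof}

\section{Brown--Gitler spectra and the $C_2$-equivariant splitting}\label{s7}
In this section we prove Theorem \ref{C}. All spectra, cells, sums and tensor products are now $2$-complete. We grade $C_2$-equivariant homotopy by $S^{s,w}=S^{(s-w)+w\sigma}$, and write $\Be$ for equivariant Betti realization.

\subsection{Background}
We quote three results.
\begin{enumerate}
\item[(E1)] The coefficients of $\Be(\HH)=\HH\underline{\mathbb F}_2$ split as an $\M$-module, $\M^{C_2}=\M\oplus NC$. The negative cone $NC$ is $\rho$-power torsion and finite in each bidegree. It lies in nonnegative stems and in Chow degrees at most $-4$. The equivariant dual Steenrod algebra is $\M^{C_2}\otimes_\M\A^\vee$ \cite{HK01,DI17}.
\item[(E2)] Realization is bijective on $\pi_{s,w}$ of the sphere when $s-2w\ge-3$ \cite{BGI21}.
\item[(E3)] There is a connective $C_2$-spectrum $\HZ_k^{C_2}$, with a map to $\HH\underline\Z$ carrying its homology isomorphically onto $\M^{C_2}\otimes_\M B_0(k)$ \cite{LPT23}. For $k=0$ we take the sphere.
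\end{enumerate}

\begin{lemma}\label{lem:cells}
Suppose that a $C_2$-spectrum is built from finitely many cells $S^{s,w}$, attached in order of nondecreasing Chow degree. Then it is the realization of an $\R$-motivic complex with the same cells.
\end{lemma}
\begin{proof}
Let $X$ be a finite motivic complex with cells of Chow degree at most $c$. By (E2) and induction on cells, the fiber of realization on mapping spectra from spheres into $X$ has no homotopy in Chow degrees at least $c-3$. So $\pi_{**}X\to\pi_{**}\Be X$ is bijective in Chow degrees at least $c-2$. The attaching map of a cell of Chow degree at least $c$ lies in this range, and therefore lifts.
\end{proof}

We obtain such a cell structure from a resolution by even complexes. This is the device behind synthetic analogues; compare \cite{Pst23,BHS20}. Call a $C_2$-spectrum \emph{pure} if it is built from finitely many cells $S^{2n,n}$. Say that a bounded below $C_2$-spectrum $X$ has a \emph{gap} if $\pi_{**}(\MU_\R\otimes X)$ vanishes in Chow degrees $-1$, $-2$ and $-3$. Write $X^e$ for the underlying spectrum. If $X$ has a gap, the cofiber sequence $C_{2+}\to S^{0,0}\to S^{1,1}$ shows that
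\begin{equation}\label{eq:even}
\pi_{2n,n}(\MU_\R\otimes X)\cong\MU_{2n}X^e,\qquad\MU_{2n-1}X^e=0.
\end{equation}
So $\MU_\R\otimes X$ is strongly even in the sense of \cite{HM17}.

\subsection{The construction}
Fix $k$, put $Z=\HZ_k^{C_2}$, and let $r$ be the rank of $B_0(k)$. The Koszul complex in the next proof is a relative of the one which computes $\BP_*\Omega^2S^3$ \cite{Rav98}.

\begin{lemma}\label{lem:gap}
The spectrum $Z$ has a gap, and $\MU_*Z^e$ has a finite free resolution of total rank $r$.
\end{lemma}
\begin{proof}
We may replace $\MU$ by $\BP$. We first compute Ext of $B_0(k)/\m$ over $\Lambda(\tau_0,\tau_1,\dots)$. Adjoin a homogenizing variable $\xi_0$ of Mahowald weight $1$. Then this Ext is the homology of the part of Mahowald weight $2k$ in the Koszul complex
\[\F[v_0,v_1,\dots,\xi_0,\xi_1,\dots]\otimes\Lambda(\tau_1,\tau_2,\dots),\qquad\partial\tau_n=\kappa_n=\sum_{i=0}^nv_i\xi_{n-i}^{2^i}.\]
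At a geometric point where $v_i$ and $\xi_j$ are the first nonzero coordinates of their kinds, $\kappa_{i+j}=v_i\xi_j^{2^i}\neq0$. So the zero locus of $\kappa_0,\dots,\kappa_n$ is a union of linear spaces of codimension $n+1$. These polynomials are homogeneous for the grading $|v_i|=|\xi_i|=2^i$ of the $\xi$'s with all $v$'s regraded to degree one. They therefore form a regular sequence in any order, and in particular $\kappa_1,\kappa_2,\dots$ is regular. Hence the Koszul homology lies in Chow degree zero, and it has a free resolution over $\F[v_0,v_1,\dots]$ of total rank $r$.

The same complex computes the Adams $\mathrm E_2$-page for $\BP\otimes Z^e$. This page is even, so it is the associated graded module of $\BP_*Z^e$. The resolution then lifts to a free resolution over $\BP_*$ with the same ranks.

The equivariant Adams spectral sequence for $\BP_\R\otimes Z$ \cite{HK01} starts from Ext of $\M^{C_2}\otimes_\M B_0(k)$ over $\M^{C_2}\otimes_\M\A^\vee/(\xi_1,\xi_2,\dots)$. Use monomial bases to write its cobar complex as $\M^{C_2}$ tensored with the cobar complex modulo $\m$. This is finite in each tridegree, because $\M$ lies in nonnegative coweights and $NC$ in nonnegative stems. Filter it by the value of $s+w$ on the coefficient. Every term of the differential which comes from $\eta_R-\eta_L$, or from a structure constant in $\m$, lowers this value. So the associated graded complex has homology $\M^{C_2}$ tensored with the Koszul homology. By (E1), this vanishes in Chow degrees $-1$, $-2$ and $-3$.
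\end{proof}

The case $k=0$ shows that pure spectra have gaps.

\begin{lemma}\label{lem:pure}
If $X$ has a gap and $\MU_*X^e$ is finitely generated and free, then $X$ is pure.
\end{lemma}
\begin{proof}
By \eqref{eq:even}, a basis gives a map $\bigoplus\Sigma^{2n_i,n_i}\MU_\R\to\MU_\R\otimes X$. An underlying equivalence between strongly even spectra is an equivalence \cite[Lemma 3.4]{HM17}. So $\HH\underline{\mathbb F}_2\otimes X$ is free on finitely many classes of bidegrees $(2n_i,n_i)$. We show by induction on their number that any bounded below $X$ with this property is pure.

The Mackey functor $\underline{\mathbb F}_2$ is the quotient of the Burnside functor by $(2,[C_2])$, and $[C_2]^2=2[C_2]$. So the lowest homotopy Mackey functor of $X/2$ has a nonzero quotient in homology. If there are no generators, this gives $X=0$. Otherwise, suspend so that the least $n_i$ is zero. Then $X/2$ and $X$ are connective, and the Hurewicz map is onto in degree $(0,0)$. Some map $S^{0,0}\to X$ thus hits a basis element, and its cofiber has one generator fewer.
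\end{proof}

\begin{thm}\label{thm:BG}
There is a finite $\R$-motivic complex $\HZ^\R_k$ which realizes to $\HZ_k^{C_2}$. It has a map to $\HZ$ carrying its homology isomorphically onto $B_0(k)$.
\end{thm}
\begin{proof}
Put $Z_0=Z$. Suppose that $Z_c$ has a gap and that $\MU_*Z_c^e$ is finitely generated. By \eqref{eq:even}, each generator comes from a class in $\pi_{2n,n}(T\otimes Z_c)$, where $T$ is a finite Schubert skeleton of $\MU_\R$. The adjoint maps $\Sigma^{2n,n}DT\to Z_c$ sum to a map $T_c\to Z_c$ from a pure spectrum, which is onto in $\MU$-homology. Its fiber $Z_{c+1}$ has a gap, by the long exact sequence and \eqref{eq:even}.

By Lemma \ref{lem:gap} and Schanuel's lemma, the syzygies $\MU_*Z_c^e$ are finitely generated, and one of them is free. At that stage Lemma \ref{lem:pure} lets us take $T_c=Z_c$ and stop. So $Z$ has a finite filtration with successive quotients $T_0,\Sigma T_1,\Sigma^2T_2,\dots$, and $\MU_*T^e_\bullet$ is a free resolution of $\MU_*Z^e$. Lemma \ref{lem:cells} gives a motivic complex $X$ with the same cells and with $\Be X\simeq Z$.

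We claim that $\HH\otimes X$ is free. Its cellular chain complex modulo $\m$ is $\F\otimes_{\MU_*}\MU_*T^e_\bullet$. The homology of this complex is $\mathrm{Tor}^{\MU_*}(\F,\MU_*Z^e)$, which has dimension at most $r$. So a minimal $\HH$-cell structure on $\HH\otimes X$ has at most $r$ cells. On the other hand, $\M[\rho^{-1}]=\M^{C_2}[\rho^{-1}]$, so induction on cells gives $\HH_{**}X[\rho^{-1}]\cong\HH_{**}Z[\rho^{-1}]$. Thus $\HH_{**}X$ has rank $r$ over the domain $\M$. The first nonzero attaching map in the minimal structure would lower the rank, and each other cell raises it by at most one. Hence all attaching maps vanish, which proves the claim.

By (E1) and completeness, $\pi_{**}\HZ\to\pi_{**}\HH\underline\Z$ is bijective in Chow degrees at least $-3$. The cells of $X$ have nonnegative Chow degree, so the map in (E3) lifts to $g:X\to\HZ$. After extension of scalars to $\M^{C_2}$, the map $g_*$ is an isomorphism onto $\M^{C_2}\otimes_\M B_0(k)$. As $\M$ is a summand of $\M^{C_2}$, the map $g_*$ is an isomorphism onto $B_0(k)$. We take $\HZ_k^\R=X$.
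\end{proof}

\begin{corollary}\label{cor:C2}
There are equivalences of $\kq$-modules $\kq\otimes\HZ_k^\R\simeq\B_k$. Consequently
\[\kq\otimes\kq\simeq\bigoplus_{k\ge0}\Sigma^{4k,2k}\kq\otimes\HZ_k^\R,\qquad
\ko_{C_2}\otimes\ko_{C_2}\simeq\bigoplus_{k\ge0}\Sigma^{2k(1+\sigma)}\ko_{C_2}\otimes\HZ_k^{C_2},\]
as modules over $\kq$ and over $\ko_{C_2}$.
\end{corollary}
\begin{proof}
The proof of Proposition \ref{prop:rigid} uses only (F1), Lemma \ref{lem:Hkq}, the vanishing of $\Pi_c\kq$ for $c<0$, and the fact that $\pi_{0,0}\kq$ is local. All of these hold for the $2$-completion of $\kq$ over $\R$. The modules $\kq\otimes\HZ_k^\R$ and $\B_k$ are finite and $\HH$-free, and both have $\Hb\cong B_0(k)/\m$. So they are equivalent. The first splitting now follows from Theorem \ref{thm:split}. Applying the symmetric monoidal functor $\Be$ gives the second.
\end{proof}

\end{document}
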